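# Irreducible isometries and left ideals in the noncommutative analytic Toeplitz algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kribs gave a sufficient condition for an isometry in the noncommutative analytic Toeplitz algebra to factor properly, and conjectured that every isometry with zero constant term does. We give a necessary and sufficient condition, valid for all elements with zero constant term. The conjecture holds for isometries in the noncommutative disc algebra, but the generic isometry with zero constant term is a counterexample. We also answer Kribs's question on left ideals: there are proper WOT-closed left ideals that are dense in the Fock space. Each of our examples is generated by a nonconstant inner function that is a cyclic vector for the left shifts.

## 1. Introduction

Fix an integer $n\ge2$. Let $\mathcal F$ be the algebra of formal power series $F=\sum_wF_w\,w$ in noncommuting variables $z_1,\dots,z_n$, and write $F(0)$ for the constant term. Put
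$$\|F\|_2=\Big(\sum_w|F_w|^2\Big)^{1/2},\qquad \|F\|=\sup\{\|Fq\|_2:\ q\text{ a polynomial},\ \|q\|_2\le1\}.$$
Both quantities may be infinite. The Fock space is $H=\{f:\|f\|_2<\infty\}$. The noncommutative analytic Toeplitz algebra is $\mathcal L=\mathfrak L_n=\{F:\|F\|<\infty\}$, acting on $H$ by left multiplication. The noncommutative disc algebra $\mathcal A$ is the norm closure of the polynomials in $\mathcal L$.

An element *factors properly* if it is a product of two noninvertible elements of $\mathcal L$. A nonzero noninvertible element that does not factor properly is *irreducible*.

### Previous results

Inner–outer factorization in $\mathcal L$ is due to Popescu, Arias–Popescu and Davidson–Pitts [P, AP, DP1]. Kribs [K, Theorem 2.1] proved that a word factors only in the obvious ways if both factors are required to be contractions. Without that restriction he proved the following.

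> **[K, Theorem 2.6].** An isometry $V\in\mathcal L$ factors properly if $X^*V=0$ for some isometry $X\in\mathcal L$.

He showed that such an $X$ need not exist. He nevertheless conjectured [K, end of §2] that every isometry $V$ with $V(0)=0$ factors properly.

For an ideal $\mathcal I$ of $\mathcal L$, let $\mu(\mathcal I)$ be its closure in $H$. Davidson and Pitts [DP2] proved that $\mu$ is a lattice isomorphism from the WOT-closed right ideals onto the subspaces invariant under the right shifts. Kribs [K, Theorem 3.7] showed that the corresponding map on WOT-closed left ideals is not surjective. He left open whether it is injective, and even whether $\mu(\mathcal I)=H$ forces $\mathcal I=\mathcal L$ [K, Remark 3.13].

Later work includes the Blaschke–singular–outer factorization [JMS1] and the use of left and right outer factors in [AHMR]. For rational functions in $H$, left and right cyclicity are both equivalent to nonsingularity on the noncommutative ball, whether cyclicity is taken in $H$ or in the weak\* topology [JMS2, ST]. To my knowledge, Kribs's conjecture and his question on left ideals have remained open.

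### New results

**Theorem A.** *Let $0\ne A\in\mathcal L$.*

1. *Suppose $A(0)=0$. Then $A$ is irreducible in $\mathcal L$ if and only if $A$ is not a product of two formal series with zero constant term and there is $c>0$ such that*
$$\|FA\|\ge c\|F\|\quad\text{and}\quad\|AF\|\ge c\|F\|\qquad\text{for all }F\in\mathcal F.$$
2. *If $\inf\{\|X^*A\|:X\in\mathcal L\text{ an isometry}\}=0$, then $A$ factors properly.*
3. *If $A\in\mathcal A$ is not invertible in $\mathcal L$, then this infimum is $0$. Hence no element of $\mathcal A$ is irreducible in $\mathcal L$.*

Part 2 contains Kribs's theorem, and part 3 proves his conjecture for isometries in $\mathcal A$. The next theorem disproves it in general. Let
$$\mathcal B_0=\{A\in\mathcal L:\|A\|\le1,\ A(0)=0\}.$$
This set is compact and metrizable in the weak operator topology (WOT).

**Theorem B.** *There is a dense $G_\delta$ set $\mathcal G\subset\mathcal B_0$ consisting of irreducible isometries, with the following properties.*

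1. *$\|FV\|=\|VF\|=\|F\|$ for all $V\in\mathcal G$ and $F\in\mathcal F$.*
2. *If $V_1,\dots,V_k\in\mathcal G$ and $V_1\cdots V_k=BC$ with $B,C\in\mathcal L$, then*
$$B=V_1\cdots V_jU,\qquad C=U^{-1}V_{j+1}\cdots V_k$$
*for some $0\le j\le k$ and some invertible $U\in\mathcal L$.*

Thus words in generic isometries factor only in the obvious ways over the full algebra.

For $t\ge0$, let $s_t(z)=\exp\big(-t\frac{1+z}{1-z}\big)$.

**Theorem C.** *The set $\mathcal G$ can be chosen so that, for every $V\in\mathcal G$, the principal left ideals $\mathcal I_t=\mathcal L\,s_t(V)$, $t>0$, satisfy:*

1. *each $\mathcal I_t$ is proper and WOT-closed;*
2. *$\mu(\mathcal I_t)=H$;*
3. *the $\mathcal I_t$ decrease strictly with $t$, and $\bigcap_t\mathcal I_t=\{0\}$.*

So $\mu$ is not injective on WOT-closed left ideals, and it does not preserve infinite intersections. Moreover, $\Theta=s_1(V)$ is a nonscalar isometry for which the vectors $w\Theta$ span a dense subspace of $H$. It is therefore cyclic for the left shifts but not for the right shifts. In other words, left outer and right outer are different properties.

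## 2. Preliminaries

Give $\mathcal F$ the topology of coefficientwise convergence. It has no zero divisors, its units are the series with $F(0)\ne0$, and multiplication and inversion are continuous. Both $\|\cdot\|_2$ and $\|\cdot\|$ are lower semicontinuous. The closed unit ball of $\mathcal L$ is compact, and on it this topology is the WOT. A nonzero element of $\mathcal L$ is injective on $H$, and it is invertible in $\mathcal L$ if it is surjective.

We use the following known facts.

* The Cesàro means of $A\in\mathcal L$ are polynomials of norm at most $\|A\|$ that converge strongly to $A$. The weak\* topology and the WOT coincide on $\mathcal L$ [DP1].
* A contraction $A\in\mathcal L$ is an isometry if and only if $\|A\|_2=1$ [AP, Proposition 1.6].
* Every nonscalar isometry in $\mathcal L$ is a unilateral shift [K, Lemma 1.2].

Let $\mathcal V$ be the set of isometries in $\mathcal B_0$. If $T\in\mathcal V$, the vectors $1,T,T^2,\dots$ are orthonormal, so $\|g(T)\|_2=\|g\|_2$ for $g\in H^2(\mathbb D)$. Since $T$ is a shift, $g\mapsto g(T)$ is an isometric homomorphism $H^\infty(\mathbb D)\to\mathcal L$. It takes inner functions to isometries, and $g(rT)\to g(T)$ strongly as $r\uparrow1$.

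For a polynomial $q$, let $L_qf=qf$ and $R_qf=fq$. The adjoints extend continuously to $\mathcal F$ by
$$(L_q^*f)_w=\langle f,qw\rangle,\qquad (R_q^*f)_w=\langle f,wq\rangle.$$
A *right isometry* is a polynomial $S$ for which $R_S$ is isometric on $H$. In that case $R_S^*(fS)=f$ and $\|R_S^*f\|_2\le\|f\|_2$ for all $f\in\mathcal F$. The analogous statements hold on the left. A homogeneous polynomial $v$ with $\|v\|_2=1$ is both an isometry and a right isometry.

If $w$ is a word and $A\in\mathcal F$ has no terms of degree less than $|w|$, then
$$L_w^*(Af)=(L_w^*A)f,\qquad R_w^*(fA)=f\,(R_w^*A)\qquad(f\in\mathcal F).\tag{1}$$
If also $A_w\ne0$, then $L_w^*A$ and $R_w^*A$ are units of $\mathcal F$.

Part (a) of the next lemma is a variant of [AP, §3, Example 6]. Part (b) uses the dimension count of [K, Remark 1.8].

**Lemma 1.**

(a) *Let $q$ be a polynomial of degree at most $d$, and let $u=z_1^dz_2$. Then*
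$$\|quf\|_2=\|q\|_2\|f\|_2=\|fuq\|_2\qquad(f\in H).$$

(b) *Let $p$ be a polynomial with $p(0)=0$, and let $d\ge\max(1,\deg p)$. There are homogeneous polynomials $v,v'$ of degree $d$ and norm one such that $L_v^*(pf)=0$ and $R_{v'}^*(fp)=0$ for all $f\in\mathcal F$.*

*Proof.* (a) Let $a,a',b,b'$ be words with $|a|<|a'|\le d$. The words $aub$ and $a'ub'$ differ in position $|a|+d+1$. The words $bua$ and $b'ua'$ differ in position $|a'|+1$ from the right. Hence $(a,b)\mapsto aub$ and $(a,b)\mapsto bua$ are injective on pairs with $|a|\le d$, which gives (a).

(b) Write $p=p_1+\dots+p_d$ in homogeneous parts. There are at most $1+n+\dots+n^{d-1}<n^d$ vectors $p_jw$ with $|w|=d-j$. Choose a homogeneous unit vector $v$ of degree $d$ orthogonal to all of them. For words $a,b$, the product $\langle p_ja,vb\rangle$ vanishes unless $a=wb$ with $|w|=d-j$. In that case it equals $\langle p_jw,v\rangle=0$. The construction of $v'$ is symmetric. ∎

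We call $u$ in (a) a *marker* for $q$. Any finite set of polynomials has a common marker.

The next lemma is the wandering subspace argument of [P, AP, DP1]. Jury and Martin [JM] applied this argument to graphs of unbounded multipliers, as we do in Lemma 4.

**Lemma 2.** *Let $\mathcal D\subset\mathcal F$ be a nonzero Hilbert space on which the coefficient functionals are continuous. Put $\|f\|_{\mathcal D}=\infty$ for $f\notin\mathcal D$, and suppose that*
$$\Big\|\sum_if_iz_i\Big\|_{\mathcal D}^2=\sum_i\|f_i\|_{\mathcal D}^2\qquad(f_1,\dots,f_n\in\mathcal F).\tag{2}$$
*Then there is $B\in\mathcal F$ with $B(0)>0$ such that $f\mapsto Bf$ is a unitary from $H$ onto $\mathcal D$.*

*Proof.* By (2), the subspace $\mathcal D_0=\{f\in\mathcal D:f(0)=0\}$ is the orthogonal sum of the spaces $\mathcal Dz_i$. A nonzero element of $\mathcal D$ of least order cannot lie in $\mathcal D_0$, so $\mathcal D_0$ has codimension one. Choose a unit vector $B\perp\mathcal D_0$ with $B(0)>0$. Iterating gives, for every $m$,
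$$\mathcal D=\bigoplus_{|w|<m}\mathbb C\,Bw\ \oplus\bigoplus_{|w|=m}\mathcal Dw.$$
The vectors $Bw$ are therefore orthonormal, and a vector orthogonal to all of them has no nonzero coefficient. The unitary determined by $w\mapsto Bw$ is formal multiplication by $B$, by continuity of the coefficients. ∎

We record a case of Popescu's factorization of multi-Toeplitz operators [P].

**Lemma 3.** *Let $T$ be a positive invertible operator that is a linear combination of operators $A_1^*A_2$ with $A_1,A_2\in\mathcal L$. Then $T=C^*C$ for an invertible $C\in\mathcal L$ with $C(0)>0$.*

*Proof.* We have $\langle T(fz_i),gz_j\rangle=\delta_{ij}\langle Tf,g\rangle$. Apply Lemma 2 to $H$ with the equivalent inner product $\langle Tf,g\rangle$, and put $C=B^{-1}$. ∎

## 3. Proof of Theorem A

**Lemma 4.** *Let $0\ne A\in\mathcal L$, and let $F_k\in\mathcal F$ satisfy $\sum_k\|F_kA\|^2<\infty$ and $\sup_k\|F_k\|=\infty$. Then $A=BC$ with $B,C\in\mathcal L$, where $B(0)\ne0$, $B$ is not invertible in $\mathcal L$, and*
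$$BH=\Big\{f\in H:\sum_k\|F_kf\|_2^2<\infty\Big\}.$$

*Proof.* Let $\mathcal D$ be the space on the right, with
$$\|f\|_{\mathcal D}^2=\|f\|_2^2+\sum_k\|F_kf\|_2^2.$$
It is complete because multiplication in $\mathcal F$ is continuous. It satisfies (2), and $A$ maps $H$ boundedly into it. Take $B$ from Lemma 2. Then $\|B\|\le1$ and $\|F_kB\|\le1$ for all $k$. Since $\sup_k\|F_k\|=\infty$, the element $B$ is not invertible in $\mathcal L$. The formal series $C=B^{-1}A$ satisfies $\|Cf\|_2=\|Af\|_{\mathcal D}$ for $f\in H$, so $C\in\mathcal L$. ∎

**Part 1, sufficiency.** Let $A=BC$ in $\mathcal L$. One of $B(0)$ and $C(0)$ is nonzero. If $B(0)\ne0$, then
$$c\|B^{-1}\|\le\|B^{-1}A\|=\|C\|<\infty,$$
so $B$ is invertible in $\mathcal L$. If $C(0)\ne0$, then likewise $c\|C^{-1}\|\le\|AC^{-1}\|=\|B\|$.

**Part 1, necessity.** Let $A$ be irreducible with $A(0)=0$. If the first inequality fails for every $c$, there are $F_k\in\mathcal F$ with $\|F_kA\|\le2^{-k}$ and $\|F_k\|\ge k$. Lemma 4 gives $A=BC$ with $B$ noninvertible and $B(0)\ne0$. Then $C(0)=0$, so the factorization is proper, a contradiction.

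Now let $A=F_1F_2$ be any formal factorization with $F_1(0)=0$. Put
$$\mathcal D=\{f\in\mathcal F:F_1f\in H\},\qquad\|f\|_{\mathcal D}=\|F_1f\|_2.$$
If $w$ is a shortest word occurring in $F_1$, then (1) gives $f=(L_w^*F_1)^{-1}L_w^*(F_1f)$. Hence the coefficient functionals are continuous on $\mathcal D$, and $\mathcal D$ is complete. It contains $F_2\ne0$ and satisfies (2).

Lemma 2 gives a formal unit $U$ such that $\Theta=F_1U$ satisfies $\|\Theta f\|_2=\|f\|_2$ for all $f\in\mathcal F$. Thus $\|\Theta F\|=\|F\|$ for all $F\in\mathcal F$. With $C=U^{-1}F_2$ we have $A=\Theta C$ and $\|C\|=\|A\|$. Since $\Theta(0)=0$ and $A$ is irreducible, $C$ is invertible in $\mathcal L$. In particular $F_2(0)\ne0$, as required.

Finally, apply this to $F_1=A$ and $F_2=1$. For all $F\in\mathcal F$ we get
$$\|AF\|=\|CF\|\ge\|C^{-1}\|^{-1}\|F\|.$$

**Part 2.** The hypothesis shows that $A^*$ is not bounded below, so there is $f_0\in H\setminus AH$. If $X\in\mathcal L$ is a nonscalar isometry, it is a shift. The averages $M_m=m^{-1}\sum_{j=0}^{m-1}X^j$ therefore have norm one, tend strongly to zero, and satisfy $\|M_m(I-XX^*)\|=m^{-1/2}$. Hence
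$$\|M_mA\|\le m^{-1/2}\|A\|+\|X^*A\|.$$
For each $k$, choose an isometry $X$ with $\|X^*A\|<\min(2^{-k},\|A\|)$. It is necessarily nonscalar. For large $m$, the element $F_k=kM_m$ satisfies
$$\|F_k\|=k,\qquad\|F_kA\|\le k2^{-k},\qquad\|F_kf_0\|_2\le k2^{-k}.$$
Lemma 4 gives $A=BC$ with $B$ noninvertible and $f_0\in BH$. Since $BH\ne AH$, the factor $C$ is noninvertible too.

**Part 3.** The operator $A$ is not surjective, so $A^*$ is not bounded below. Given $\varepsilon>0$, choose polynomials $\eta,p$ with
$$\|\eta\|_2=1,\qquad\|A^*(\eta)\|_2<\varepsilon,\qquad\|A-p\|<\varepsilon.$$
The relations $L_{z_i}^*L_{z_j}=\delta_{ij}I$ give $L_p^*L_\eta=L_a+L_b^*$ for some polynomials $a,b$ with $b(0)=0$. Applying this to the vector $1$ gives $a=L_p^*\eta$, so $\|a\|_2<2\varepsilon$.

By Lemma 1(b) there is a homogeneous unit vector $v$ with $L_b^*L_v=0$. Let $u$ be a marker for $\eta v$ and $av$. Then $X=\eta vu$ is an isometry, and $L_p^*L_X=L_{avu}$ has norm $\|av\|_2=\|a\|_2$. Thus $\|X^*A\|<3\varepsilon$. ∎

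## 4. Proof of Theorem B

Let $\mathcal P_0$ be the set of polynomials $p$ with $p(0)=0$ and $\|p\|<1$. It is dense in $\mathcal B_0$. We need two ways of perturbing its elements.

**Lemma 5.** *Let $p\in\mathcal P_0$, and let $\mathcal N$ be a neighbourhood of $p$ in $\mathcal B_0$. There are a homogeneous unit vector $v$ and an invertible contraction $D\in\mathcal L$ such that*
$$V=p+vWD\in\mathcal V\cap\mathcal N\quad\text{for every isometry }W\in\mathcal L.$$
*If $W=1$, then $\|VF\|=\|F\|$ for all $F\in\mathcal F$.*

*Proof.* Take $D$ from Lemma 3 with $D^*D=I-L_p^*L_p$. Take $v$ of degree $d$ from Lemma 1(b). The operators $p$ and $vWD$ have orthogonal ranges, so $V$ is an isometry. It agrees with $p$ in degrees less than $d$. For large $d$ it therefore lies in $\mathcal N$, whatever $W$ is.

If $W=1$, then $f=D^{-1}L_v^*(Vf)$ for all $f\in\mathcal F$, so $Vf\in H$ implies $f\in H$. Hence $\|Vf\|_2=\|f\|_2$ for all $f\in\mathcal F$, and the last assertion follows. ∎

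The second perturbation is the main step. It is important that (3) holds exactly, including for unbounded $F$.

**Lemma 6.** *Let $\eta$ be a polynomial with $\|\eta\|_2=1$, and let $\varepsilon>0$. For a dense set of $A\in\mathcal B_0$, there are a vector $\xi\in H$ with $\|\xi\|_2\le1+\varepsilon$ and a right isometry $S$ such that*
$$R_S^*(FA\xi)=F\eta\qquad\text{for all }F\in\mathcal F.\tag{3}$$

*Proof.* Fix $p\in\mathcal P_0$ and put $K=4/\varepsilon$. We construct such elements $A_k$ converging to $p$. By Lemma 1(b), choose a homogeneous unit vector $v$ of positive degree with $R_v^*(Fp)=0$ for all $F\in\mathcal F$.

*Step 1: the perturbation.* The one-variable polynomials $a_k=((1+z)/2)^k$ satisfy $\|a_k\|_\infty=1$ and $\|a_k\|_2\to0$. Choose one-variable polynomials $g_k$ with
$$\|g_k\|_2=1,\qquad c_k:=\|a_kg_k\|_2\ge\tfrac12.$$
Put $b_k=z^{1+\deg g_k}a_k$. Let $u_k$ be a marker for $\eta$ and for $(b_kg_k)(v)$. Define
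$$E_k=K\eta u_k\,b_k(v),\qquad S_k=c_k^{-1}u_k\,(b_kg_k)(v).$$
By Lemma 1(a), $\eta u_k$ is an isometry and $S_k$ is a right isometry. In particular,
$$\|E_k\|\le K,\qquad\|E_k\|_2=K\|a_k\|_2\to0.\tag{4}$$
By construction,
$$(p+E_k)\,g_k(v)=p\,g_k(v)+Kc_k\,\eta S_k.\tag{5}$$
For $0\le i\le\deg g_k$ we can write $S_k=S'v^{i+1}$ with $S'$ a polynomial. Hence
$$R_{S_k}^*(Fpv^i)=R_{S'}^*(R_v^*)^{i+1}(Fpv^i)=R_{S'}^*R_v^*(Fp)=0.$$
Together with (5), this gives
$$R_{S_k}^*\big(F(p+E_k)g_k(v)\big)=Kc_k\,F\eta\qquad(F\in\mathcal F).\tag{6}$$

*Step 2: normalization.* The operator
$$T_k=(p+E_k)^*(p+E_k)+I-L_p^*L_p$$
satisfies $T_k\ge(1-\|p\|^2)I$. Write $T_k=C_k^*C_k$ as in Lemma 3, and put
$$A_k=(p+E_k)C_k^{-1},\qquad\xi_k=(Kc_k)^{-1}C_k\,g_k(v).$$
Then $A_k\in\mathcal B_0$, and (6) is identity (3) for $A_k,\xi_k,S_k$. By (5),
$$\|C_kg_k(v)\|_2^2\le(1+Kc_k)^2+1\le(2+Kc_k)^2.$$
Thus $\|\xi_k\|_2\le1+4/K=1+\varepsilon$.

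*Step 3: convergence.* We have
$$T_k-I=E_k^*L_p+(p+E_k)^*E_k.$$
For every word $w$, $\|E_k^*(w)\|_2\le\|E_k\|_2$. Since $p$ is a polynomial, (4) gives $T_k1\to1$ in $H$. The operators $T_k^{-1}$ are uniformly bounded, so also $T_k^{-1}1\to1$. Therefore
$$\|C_k\|_2^2=\langle T_k1,1\rangle\to1,\qquad C_k(0)^{-2}=\|(C_k^{-1})^*1\|_2^2=\langle T_k^{-1}1,1\rangle\to1.$$
It follows that $\|C_k-1\|_2\to0$. By continuity of multiplication and inversion in $\mathcal F$, we get $A_k\to p$. ∎

### The category argument

The set $\mathcal V=\{A\in\mathcal B_0:\|A\|_2=1\}$ is a $G_\delta$ by lower semicontinuity, and it is dense by Lemma 5. The set $\Omega$ of elements of $\mathcal B_0$ with nonzero linear part is open and dense.

Fix a countable set $Q$ of polynomials that is a dense subset of the unit sphere of $H$. Let $P_m$ denote truncation to degree at most $m$. For $\eta\in Q$ and $m,k\ge1$, define
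$$\mathcal E_{\eta,m,k}=\big\{A\in\Omega:\ \text{some }F\in\mathcal F\text{ has }\|FA\|\le1\text{ and }\|P_m(F\eta)\|_2\ge1+\tfrac1k\big\}.$$
Define $\mathcal E'_{\eta,m,k}$ in the same way, with $AF$ in place of $FA$.

*These sets are closed in $\Omega$.* Let $A_j\in\mathcal E_{\eta,m,k}$ have witnesses $F_j$, and suppose $A_j\to A\in\Omega$. After passing to a subsequence, $F_jA_j$ converges to a contraction $C$. Choose a letter $z_i$ whose coefficient in $A$ is nonzero. By (1), for large $j$,
$$F_j=R_{z_i}^*(F_jA_j)\,(R_{z_i}^*A_j)^{-1}.$$
Thus $F_j$ converges in $\mathcal F$ to some $F$. Then $FA=C$, and $F$ is a witness for $A$. The proof for $\mathcal E'_{\eta,m,k}$ is the same, using $L_{z_i}^*$.

*They have empty interior.* Identity (3) gives $\|F\eta\|_2\le(1+\varepsilon)\|FA\|$. So Lemma 6, with $\varepsilon<1/k$, supplies a dense set disjoint from $\mathcal E_{\eta,m,k}$. Lemma 5, with $W=1$, supplies a dense set disjoint from $\mathcal E'_{\eta,m,k}$.

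Let $\mathcal G$ be $\mathcal V\cap\Omega$ with all these sets removed. By Baire's theorem it is a dense $G_\delta$ in $\mathcal B_0$.

**Part 1.** If $\|F\|>1$, then $\|P_m(F\eta)\|_2\ge1+1/k$ for some $\eta\in Q$ and some $m,k$. So for $V\in\mathcal G$, each of $\|FV\|\le1$ and $\|VF\|\le1$ implies $\|F\|\le1$. By scaling, $\|F\|\le\|FV\|$ and $\|F\|\le\|VF\|$. The reverse inequalities hold because $\|V\|=1$.

**Part 2.** We use induction on $k\ge0$. Suppose first that $B(0)\ne0$, which is automatic if $k=0$. By part 1,
$$\|B^{-1}\|=\|B^{-1}V_1\cdots V_k\|=\|C\|<\infty.$$
Take $j=0$ and $U=B$.

Suppose instead that $B(0)=0$. Choose a letter $z_i$ whose coefficient in $V_1$ is nonzero. By (1),
$$V_2\cdots V_k=B'C,\qquad\text{where }B'=(L_{z_i}^*V_1)^{-1}L_{z_i}^*B.$$
Then $V_1B'C=BC$, so $B=V_1B'$. Part 1 gives $\|B'\|=\|B\|<\infty$, and the induction hypothesis applies to $B'C$.

The case $k=1$ says that every $V\in\mathcal G$ is irreducible. ∎

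## 5. Proof of Theorem C

We establish two further properties of generic $V$. On $\mathcal V$, coefficientwise convergence is the same as convergence in $H$, because all elements have $\|V\|_2=1$. Since $\mathcal V$ is a dense $G_\delta$ in $\mathcal B_0$, a residual subset of $\mathcal V$ is residual in $\mathcal B_0$.

### Closedness

**Proposition 7.** *For a residual set of $V\in\mathcal V$, we have $\|F\theta(V)\|=\|F\|$ for every $F\in\mathcal L$ and every inner function $\theta\in H^\infty(\mathbb D)$.*

*Proof.* For $\eta\in Q$ and $k\ge1$, consider the set of $A\in\mathcal B_0$ such that $\|A^*(\eta S)\|_2>1-1/k$ for some right isometry $S$. This set is open. It is dense by Lemma 6, since (3) with $F=1$ gives $\langle A\xi,\eta S\rangle=1$.

Let $V\in\mathcal V$ lie in all these sets. Then
$$\inf_S\operatorname{dist}(fS,VH)=0,\tag{7}$$
where $S$ ranges over the right isometries. This holds first for $f\in Q$, and then for all $f\in H$ by scaling and continuity.

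We now construct a representation in which $V$ is unitary. The construction is modelled on the infinite-tail representations of [DP1]. Let $(f_i)$ be dense in $H$. Choose pairs $(i_k,j_k)$ with $j_k\le k$ so that every pair of positive integers occurs infinitely often. Using (7), choose right isometries $S_1,S_2,\dots$ successively so that
$$\operatorname{dist}(f_{i_k}S_{j_k}\cdots S_k,\ VH)<1/k.\tag{8}$$
Let $\mathcal K$ be the Hilbert space inductive limit of copies of $H$ along the isometries $R_{S_k}$. Thus there are isometries $J_k:H\to\mathcal K$ with $J_k=J_{k+1}R_{S_k}$ whose ranges have dense union.

Left and right multiplications commute. So $\pi(F)J_k=J_kF$ defines a unital isometric homomorphism $\pi:\mathcal L\to B(\mathcal K)$. It preserves isometries, and it preserves strong convergence of bounded nets.

By (8), the distance from $J_{j_k}f_{i_k}$ to the range of $\pi(V)$ is less than $1/k$. This closed range therefore contains every $J_jf_i$, so $\pi(V)$ is unitary.

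The isometry $\pi(\theta(V))$ is the strong limit of $\theta(r\pi(V))$ as $r\uparrow1$. It lies in the commutative von Neumann algebra generated by $\pi(V)$, so it is normal, and hence unitary. Consequently
$$\|F\theta(V)\|=\|\pi(F)\pi(\theta(V))\|=\|\pi(F)\|=\|F\|.\qquad∎$$

### Density

**Lemma 8.** *Let $q_1,\dots,q_k$ be polynomials and $0<\varepsilon<1$. There are polynomials $G,W$ such that $\|G\|\le1$, $G(0)$ is real and greater than $1-\varepsilon$, $W$ is an isometry, and*
$$\|Gq_jW\|<\varepsilon\qquad(1\le j\le k).$$

*Proof.* We use induction on $k$, starting with $G=W=1$ for $k=0$. Suppose $G,W$ work for $q_1,\dots,q_{k-1}$. If $Gq_kW=0$, we are done. Otherwise let $u$ be a marker for $Gq_kW$. Then
$$Gq_kWu=cT$$
with $c>0$ and $T\in\mathcal V$ a polynomial.

Choose $0<r<1$ with $rG(0)>1-\varepsilon$. The function $h_0(z)=r(1-z)/(1-rz)$ is continuous on the closed disc. It satisfies $\|h_0\|_\infty\le1$, $h_0(0)=r$ and $h_0(1)=0$. Multiplication by $h_0$ is therefore not bounded below on $H^2(\mathbb D)$. Choose a polynomial $g$ with $\|g\|_2=1$ and $\|h_0g\|_2<\varepsilon/c$. A sufficiently high Fejér mean $h$ of $h_0$ is a polynomial with
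$$\|h\|_\infty\le1,\qquad h(0)=r,\qquad\|hg\|_2<\varepsilon/c.$$

Let $u'$ be a marker for $g(T)$ and $(hg)(T)$, and put
$$G'=h(T)G,\qquad W'=Wu\,g(T)u'.$$
Then $\|G'\|\le1$, $G'(0)=rG(0)>1-\varepsilon$, and $W'$ is an isometry. For $j<k$ we have $\|G'q_jW'\|\le\|Gq_jW\|<\varepsilon$. Finally, $G'q_kW'=c\,T\,(hg)(T)u'$ has norm $c\|hg\|_2<\varepsilon$. ∎

**Proposition 9.** *Let $\theta$ be an inner function with no zeros in $\mathbb D$. For a residual set of $V\in\mathcal V$, the space $\mathcal L\,\theta(V)$ is dense in $H$.*

*Proof.* The map $V\mapsto\theta(V)$ is coefficientwise continuous on $\mathcal V$, and $\|\theta(V)\|_2=1$. It is therefore continuous into $H$. Hence, for $\varepsilon>0$, the set
$$\mathcal O_\varepsilon=\{V\in\mathcal V:\ \|F\theta(V)-1\|_2<\varepsilon\text{ for some }F\in\mathcal L\}$$
is open in $\mathcal V$. If $V\in\bigcap_k\mathcal O_{1/k}$, the closure of $\mathcal L\theta(V)$ is an $\mathcal L$-invariant subspace containing $1$, so it equals $H$. It remains to prove that $\mathcal O_\varepsilon$ is dense.

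Fix $p\in\mathcal P_0$ and a neighbourhood $\mathcal N$ of $p$, and take $v,D$ from Lemma 5. We choose an isometry $W$ so that $V=p+vWD$ lies in $\mathcal O_\varepsilon$.

Since $\|p\|<1$ and $\theta$ has no zeros, $\theta(p)$ is invertible in $\mathcal L$. Write $\theta(z)=\sum_m\theta_mz^m$. The identity $V^m-p^m=\sum_{k=0}^{m-1}p^k(V-p)V^{m-1-k}$ gives
$$\theta(V)=\theta(p)+\sum_{k\ge0}p^kvW\,Dh_k,\qquad h_k=\sum_{m\ge0}\theta_{m+k+1}V^m.$$
The powers of $V$ are orthonormal, so $\|Dh_k\|_2\le\|h_k\|_2\le1$ for every choice of $W$. Hence, for any contraction $G\in\mathcal L$ and any $N$,
$$\|G\theta(V)-\theta(p)\|_2\le\|G\theta(p)-\theta(p)\|_2+\sum_{k<N}\|Gp^kvW\|+\sum_{k\ge N}\|p\|^k.\tag{9}$$

Put $\delta=\varepsilon/(3\|\theta(p)^{-1}\|)$, and choose $N$ so that the last term of (9) is less than $\delta$. For a contraction $G$ and a word $w$,
$$\|(G-1)w\|_2^2\le2-2\operatorname{Re}G(0).$$
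So contractions tend strongly to $I$ when their constant terms tend to $1$. Apply Lemma 8 to the polynomials $p^kv$, $k<N$, with a sufficiently small tolerance. It gives $G,W$ for which the first two terms on the right of (9) are each less than $\delta$. Then $F=\theta(p)^{-1}G$ satisfies $\|F\theta(V)-1\|_2<\varepsilon$. Thus $V\in\mathcal O_\varepsilon\cap\mathcal N$. ∎

### Conclusion

Shrink $\mathcal G$ to a dense $G_\delta$ on which Proposition 7 holds, and on which Proposition 9 holds for $\theta=s_m$ for every positive integer $m$. Let $V\in\mathcal G$.

By Proposition 7, the closed unit ball of $\mathcal I_t$ is $\{Fs_t(V):\|F\|\le1\}$, which is weak\* compact. By the Krein–Šmulian theorem, $\mathcal I_t$ is weak\* closed, and hence WOT-closed.

For $0\le t<t'$ we have $s_{t'}=s_{t'-t}s_t$, so $\mathcal I_{t'}\subset\mathcal I_t$, where $\mathcal I_0=\mathcal L$. In particular each $\mathcal I_t$ contains some $\mathcal I_m$, so $\mu(\mathcal I_t)=H$.

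If $\mathcal I_{t'}=\mathcal I_t$, cancellation gives $1=Fs_{t'-t}(V)$ for some $F\in\mathcal L$. By Proposition 7, $\|F\|=1$. Comparing constant terms gives $1\le e^{-(t'-t)}$, which is false. So the inclusions are strict, and $\mathcal I_t$ is proper for $t>0$.

Finally, suppose $A=F_ts_t(V)$ with $F_t\in\mathcal L$ for every $t$. Then $\|F_t\|=\|A\|$, while $s_t(V)\to0$ coefficientwise as $t\to\infty$. Hence $A=0$. ∎

## References

[AHMR] A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, *Free outer functions in complete Pick spaces*, arXiv:2203.08179.

[AP] A. Arias and G. Popescu, *Factorization and reflexivity on Fock spaces*, Integral Equations Operator Theory 23 (1995), 268–286; arXiv:math/9404209.

[DP1] K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999), 401–430.

[DP2] K. R. Davidson and D. R. Pitts, *The algebraic structure of non-commutative analytic Toeplitz algebras*, Math. Ann. 311 (1998), 275–303.

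[JM] M. T. Jury and R. T. W. Martin, *Operators affiliated to the free shift on the free Hardy space*, J. Funct. Anal. 277 (2019).

[JMS1] M. T. Jury, R. T. W. Martin and E. Shamovich, *Blaschke–singular–outer factorization of free non-commutative functions*, arXiv:2001.04496.

[JMS2] M. T. Jury, R. T. W. Martin and E. Shamovich, *Non-commutative rational functions in the full Fock space*, arXiv:2010.06585.

[K] D. W. Kribs, *Factoring in non-commutative analytic Toeplitz algebras*, J. Operator Theory 45 (2001), 175–193; arXiv:math/0309382.

[P] G. Popescu, *Multi-analytic operators on Fock spaces*, Math. Ann. 303 (1995), 31–46.

[ST] J. Sampat and M. Tornes, *Cyclicity of stable matrix free polynomials over non-commutative operator unit balls*, arXiv:2603.22129.

Result numbers for [AP] and [K] refer to the arXiv versions.
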